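# Complementarity in Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Categorical quantum mechanics describes strongly complementary observables by equations whose finite-dimensional solutions are the finite abelian groups. These equations exclude position and momentum, and so does their generalization to $\dagger$-linear logic by Cockett and Srinivasan. This paper replaces them by five equations on a CNOT gate and two effects, and finds all the nondegenerate solutions in complex Banach spaces.

The main result is that the solutions are exactly the locally compact abelian groups $G$, each with a multiple of its Haar measure. The space is forced to be Feichtinger's algebra $S_0(G)$, and the observables are position and momentum on $G$. No dagger, positivity, separability or supply of classical points is assumed, so the Hilbert space $L^2(G)$ is a consequence of the equations. It follows that every continuous solution consists of finitely many bosonic modes, lying between the free exponential modalities $?$ and $!$. The nontrivial structure-preserving compactions of one mode are the Gottesman–Kitaev–Preskill codes.

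## 1 Introduction

In categorical quantum mechanics (CQM) an observable is a commutative $\dagger$-Frobenius algebra [CPV13], and two observables are strongly complementary when they interact as a bialgebra [CD11]. In finite-dimensional Hilbert spaces such pairs are classified by finite abelian groups [CDKW12]. The original complementary pair, position and momentum, is missing from this list. Coecke and Duncan close [CD11] by asking whether their characterization of complementarity extends to infinite dimensions. The purpose of this article is to answer that question for strong complementarity, with a complete classification.

The obstacle is that a Frobenius algebra is self-dual, and hence finite-dimensional. Abramsky and Heunen [AH12] drop the unit. This recovers infinite orthonormal bases, but not observables with continuous spectrum. Gogioso and Genovese [GG17] keep the unit by passing to nonstandard Hilbert spaces, while the continuous-variable ZX-calculus [N+24] computes with improper eigenstates.

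Cockett, Comfort and Srinivasan [CCS21] proposed $\dagger$-linear logic as a setting for infinite-dimensional systems. Within it, Cockett and Srinivasan [CS21] defined complementary systems and exhibited each as a retract of the free exponential modalities, which had earlier been used to model Fock space [BPS94, Vic08]. However, their axioms also force self-duality for the tensor (Proposition 3.3), so position and momentum are again excluded.

Section 3 introduces *CNOT systems*. Such a system is an object $A$ with an invertible gate $W$ on $A\otimes A$ and two effects $\epsilon,\lambda$, subject to five equations and a nondegeneracy condition. Every complementary system of [CS21] gives one. The main result, Theorem 4.8, states that every nonzero CNOT system in complex Banach spaces, with the projective tensor product, has the form

$$A=S_0(G),\qquad (WF)(x,y)=F(x,y-x),\qquad \epsilon(f)=f(0),\qquad \lambda(f)=c\int_G f(x)\,dx$$

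for a unique locally compact abelian group $G$. Conversely, every such group occurs. The group $\mathbb R$ gives position and momentum, the circle gives angle and angular momentum, and the finite groups give the classification of [CDKW12].

Three lines of earlier work are close to this theorem. Baaj and Skandalis [BS93] recover a locally compact group from a commutative *unitary* solution of the pentagon equation on a Hilbert space. Van Daele [VD98] and Voigt [Voi08] develop duality for unit-free Hopf algebras with an invariant functional, without positivity. The idea of replacing a comultiplication by an invertible map on $A\otimes A$ is taken from these theories. Finally, Losert [Los80] and Jakobsen [Jak18, Theorem 7.5] characterize $S_0$ among families of function spaces on *given* groups, and our last step uses the same minimality property of $S_0$.

Here neither a Hilbert space nor a group is given. The difficulty is to show that $A$ consists of functions at all, that is, that it has enough classical points. This cannot follow from diagrams alone: in characteristic $p$ the Hopf algebra $k[x]/(x^p)$ satisfies the axioms and has a single point. What is needed is an analytic counterpart of Cartier's theorem that group schemes in characteristic zero are reduced. Section 4 proves one. It shows that the classical points act integrably, averages over them, and then applies a trace argument in the spirit of Larson and Radford [LR88].

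The last two sections return to the themes of [CS21]. Section 5 determines all the compactions of a CNOT system onto a finite-dimensional one. Section 6 shows that continuous complementarity always takes place on bosonic Fock space.

**Notation:** Maps are composed from right to left. For $W:A\otimes A\to A\otimes A$, the map $W_{ij}$ applies $W$ with its first leg on wire $i$ and its second on wire $j$. For an effect $\mu:A\to\top$, the map $\mu_i$ applies $\mu$ to wire $i$. Wires keep their numbers when others are removed.

## 2 Preliminaries

Let $\mathsf{Ban}$ be the category of complex Banach spaces and bounded linear maps, with the completed projective tensor product $\otimes$. Thus each $F\in A\otimes B$ is a sum $\sum a_j\otimes b_j$ with $\sum\|a_j\|\|b_j\|\le 2\|F\|$.

The Chu construction on $\mathsf{Ban}$ with dualizing object $\mathbb C$ is a $\dagger$-isomix category, just as for vector spaces in [CCS21]. It contains $\mathsf{Ban}$ as a full subcategory closed under $\otimes$, by $A\mapsto(A,A^*)$, and the space underlying $A^\dagger$ is the conjugate of $A^*$. This places our results in $\dagger$-linear logic, although the proofs use only $\mathsf{Ban}$.

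Let $G$ be a locally compact abelian (LCA) group with dual $\widehat G$, and put $(\tau_xf)(y)=f(y-x)$. **Feichtinger's algebra** $S_0(G)$ consists of the $f\in L^2(G)$ such that, for some nonzero $g\in L^2(G)$,

$$\int_G\big\|\widehat{f\,\tau_xg}\big\|_{L^1(\widehat G)}\,dx<\infty .$$

We use the following facts [Fei81, Jak18].

**[S.1]** $S_0(G)$ is a Banach space, continuously and densely embedded in $L^1(G)$, $L^2(G)$ and $C_0(G)$. Pointwise product and convolution are bounded on it. Translations and multiplications by characters act isometrically and strongly continuously. The Fourier transform maps it isomorphically onto $S_0(\widehat G)$.

**[S.2]** Fix a nonzero $g\in S_0(G)$. Every element of $S_0(G)$ is a sum $\sum c_j\,t_j\,\tau_{x_j}g$ with $t_j\in\widehat G$, $x_j\in G$ and $\sum|c_j|<\infty$.

**[S.3]** $S_0(G)\otimes S_0(H)=S_0(G\times H)$, and isomorphisms of LCA groups induce isomorphisms of their Feichtinger algebras.

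**[S.4]** For a closed subgroup $L$, restriction is a bounded surjection $S_0(G)\to S_0(L)$.

The ideal theory of Segal algebras [RS00, Chapter 6] and spectral synthesis for closed subgroups [Rud62, §7.5] give one more fact.

**[S.5]** Under the pointwise product, $S_0(G)$ has Gelfand spectrum $G$. A closed ideal whose zero set is a closed subgroup $L$ contains every element vanishing on $L$.

We also need two results on operators. **Gelfand's theorem** [Gel41] says that an operator $\theta$ with spectrum $\{1\}$ and $\sup_{n\in\mathbb Z}\|\theta^n\|<\infty$ is the identity. The second result goes back to Grothendieck [Gro55] and requires no approximation property.

**Lemma 2.1.** *Let $X$ be a Banach space and let $U=\sum_i\varphi_i(\cdot)\,\xi_i$, where $\varphi_i\in X^*$, $\xi_i\in X$ and $\sum\|\varphi_i\|\|\xi_i\|<\infty$. Then $U$ is compact, and its nonzero eigenvalues $z$, counted with algebraic multiplicity, satisfy $\sum z^2=\sum_i\varphi_i(U\xi_i)$.*

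*Proof.* Rescale so that $\|\varphi_i\|=\|\xi_i\|$. Then $U$ factors as $X\to\ell^2\to X$. The composite in the other order is the Hilbert–Schmidt matrix $(\varphi_i(\xi_j))$, which has the same nonzero eigenvalues and multiplicities. Apply Lidskii's trace theorem to its square. ∎

## 3 Complementarity

For a particle on the line, the units of the two observables would be a constant function and a delta function. Neither is a state, and the copying maps are equally singular. The CNOT gate $|x,y\rangle\mapsto|x,x+y\rangle$, evaluation at zero and integration are all well defined on test functions, so we take these as primitive.

### 3.1 CNOT systems

We work in a symmetric monoidal category, for instance the tensor structure of a symmetric linearly distributive category. A pairing $\beta:A\otimes A\to\top$ is **nondegenerate** if each of $\beta(p\otimes1)=\beta(q\otimes 1)$ and $\beta(1\otimes p)=\beta(1\otimes q)$ implies $p=q$. In $\mathsf{Ban}$ this says only that no nonzero vector pairs to zero with every vector.

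**Definition 3.1.** A **CNOT system** $(A,W,\epsilon,\lambda)$ consists of an isomorphism $W:A\otimes A\to A\otimes A$ and maps $\epsilon,\lambda:A\to\top$ such that the two pairings $(\lambda\otimes\epsilon)W^{\pm1}$ are nondegenerate and

$$\textbf{[CN.1]}\ \ W_{12}W_{13}=W_{13}W_{12}\qquad\quad \textbf{[CN.2]}\ \ W_{13}W_{23}=W_{23}W_{13}$$

$$\textbf{[CN.3]}\ \ W_{23}W_{12}=W_{12}W_{13}W_{23}\qquad \textbf{[CN.4]}\ \ \epsilon_1W=\epsilon_1\qquad \textbf{[CN.5]}\ \ \lambda_2W=\lambda_2 .$$

An **isomorphism** of CNOT systems is an isomorphism preserving $W$, $\epsilon$ and $\lambda$.

The first three equations are the Steinberg relations for elementary matrices, and [CN.3] is the pentagon equation. The last two say that the gate disappears when its control meets $\langle 0|$ or its target meets $\langle +|$.

Inverting the equations and renumbering the wires shows that $(A,W_{21}^{-1},\lambda,\epsilon)$ is also a CNOT system, called the **dual**. The two observables are the **product** and the **convolution**

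$$fg:=\epsilon_2W^{-1}(f\otimes g),\qquad f*g:=\lambda_1W(f\otimes g),$$

which duality exchanges. Elements here are shorthand for wires. The two nondegenerate pairings are $\lambda(fg)$ and $\epsilon(f*g)$. Write $M_fh=hf$ and $C_gh=g*h$.

**Lemma 3.2.** *In a CNOT system:*

*(i) both multiplications are associative and commutative, and $\epsilon(fg)=\epsilon(f)\epsilon(g)$ and $\lambda(f*g)=\lambda(f)\lambda(g)$;*

*(ii) $W$ commutes with $M_f\otimes1$ and with $1\otimes C_g$;*

*(iii) $W$ is an automorphism of $A\otimes A$ for the componentwise product.*

*Proof.* (i) By [CN.5] and [CN.3],
$$\lambda_1\lambda_2W_{13}W_{23}=\lambda_1\lambda_2W_{12}W_{13}W_{23}=\lambda_1\lambda_2W_{23}W_{12},$$
which says $f*(g*h)=(f*g)*h$. By [CN.2], $f*(g*h)=g*(f*h)$. Hence $\epsilon((f*g)*h)=\epsilon((g*f)*h)$, and nondegeneracy gives commutativity. Multiplicativity of $\lambda$ follows from [CN.5]. The statements for the product are dual.

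(ii) This follows from [CN.1] and [CN.2] by placing $f$, respectively $g$, on the extra wire.

(iii) The product of $A\otimes A$ is $\mu=\epsilon_3\epsilon_4W_{13}^{-1}W_{24}^{-1}$. The pentagon equations on the wires $1,2,4$ and $1,3,4$ give
$$W_{13}W_{24}W_{12}W_{34}=W_{13}W_{12}W_{14}W_{24}W_{34},\qquad W_{12}W_{34}W_{13}W_{24}=W_{12}W_{13}W_{14}W_{34}W_{24}.$$
The right sides agree by [CN.1] and [CN.2]. So $W_{12}W_{34}$ commutes with $W_{13}W_{24}$, and [CN.4] yields $\mu W_{12}W_{34}=W_{12}\mu$. ∎

Part (iii) is the bialgebra law. Invertibility of $W$ takes the place of the Hopf law, and nondegeneracy that of the Frobenius condition.

### 3.2 Examples

By the antipode lemma of [CS21, §4.5], a complementary system in an isomix category is a commutative and cocommutative $\otimes$-Hopf algebra whose antipode has the form

$$s(a)=\Lambda_{(1)}\,\lambda(\Lambda_{(2)}a)\tag{1}$$

for some $\Lambda:\top\to A$ and $\lambda:A\to\top$. We use Sweedler's notation for the comultiplication.

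**Proposition 3.3.** *A commutative and cocommutative Hopf algebra satisfying (1) is self-dual for $\otimes$. With its counit $\epsilon$ and $W(f\otimes g)=f\,s(g_{(1)})\otimes g_{(2)}$, it is a CNOT system.*

*Proof.* Since $s^2=1$, equation (1) gives $a=s(\Lambda_{(1)})\lambda(\Lambda_{(2)}a)$. So the symmetric pairing $\lambda(fg)$ has a copairing on one side, hence on both, and is a self-duality. The pairings $(\lambda\otimes\epsilon)W^{\pm1}$ are $\lambda(f\,s(g))$ and $\lambda(fg)$, so they are nondegenerate.

The object $A$ is an abelian group in the opposite of the category of commutative monoids, and $W$ is its shear. This gives [CN.1]–[CN.4]. Putting $a=1$ in (1) gives $\Lambda_{(1)}\lambda(\Lambda_{(2)})=1$. From $a=\Lambda_{(1)}\lambda(\Lambda_{(2)}s(a))$ and cocommutativity we obtain
$$a_{(1)}\lambda(a_{(2)})=\Lambda_{(1)}\,\lambda(\Lambda_{(2)}s(a))\,\lambda(\Lambda_{(3)})=\lambda(s(a))\,1 .$$
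Applying $\epsilon$ shows $\lambda s=\lambda$, and [CN.5] follows. ∎

A Banach space which is self-dual for $\otimes$ has a nuclear identity map, so it is finite-dimensional. CNOT systems are not subject to this restriction.

**Proposition 3.4.** *Let $G$ be an LCA group and $\nu$ a nonzero complex multiple of its Haar measure. Then $S_0(G)$, with $(WF)(x,y)=F(x,y-x)$, $\epsilon(f)=f(0)$ and $\lambda(f)=\int f\,d\nu$, is a CNOT system $\mathsf S(G,\nu)$ in $\mathsf{Ban}$.*

*Proof.* By [S.3], $W$ is an automorphism of $S_0(G)\otimes S_0(G)$, and the five equations may be checked on functions, where they are changes of variable. The pairings are $\int f(x)g(\mp x)\,d\nu(x)$, which are nondegenerate by [S.1]. ∎

The Fourier transform identifies the dual of $\mathsf S(G,\nu)$ with a system of the same kind on $\widehat G$.

## 4 Classification

Throughout this section $A$ is a nonzero CNOT system in $\mathsf{Ban}$, so $\epsilon$ and $\lambda$ are nonzero. Rescale the norm so that $\|fg\|\le\|f\|\|g\|$. The letter $K\ge1$ denotes a constant which depends only on the system and may change from line to line.

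For any nonzero $\mu\in A^*$, the maps $\mu_iW^{\pm1}:A\otimes A\to A$ have bounded right inverses, since $\mu_i$ does. In particular:

$$\text{every }k\in A\text{ is a sum }\textstyle\sum f_jg_j\text{ with }\sum\|f_j\|\|g_j\|\le K\|k\|,\text{ and likewise for }*.\tag{2}$$

### 4.1 Classical points

A **classical point** is a nonzero character of $A$ for the product. The classical points form a locally compact Hausdorff space $G$, which contains $\epsilon$. We write $f(x)$ for $x(f)$, and $F(x,y)$ for $(x\otimes y)F$. The **radical** is
$$R=\{r\in A: r(x)=0\text{ for all }x\in G\}.$$
It consists of the quasinilpotent elements. We do not yet know that $R=0$.

**Lemma 4.1.** *For each $x\in G$ there is a unique operator $\tau_x$ on $A$ with $x_1W=\tau_xx_1$. Moreover:*

*(i) $\tau_x$ is an automorphism for the product, commutes with every $C_g$, and satisfies $\|\tau_x\|\le K$ and $\lambda\tau_x=\lambda$;*

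*(ii) $W(1\otimes\tau_x)=(1\otimes\tau_x)W$ and $W(\tau_x\otimes1)=(\tau_x\otimes\tau_x)W$;*

*(iii) $G$ is an LCA group with zero $\epsilon$, and $\tau$ is a strongly continuous action with $(\tau_xf)(y)=f(y-x)$;*

*(iv) $(WF)(x,y)=F(x,y-x)$ and $x_2W^{-1}(h\otimes f)=h\,\tau_{-x}f$.*

*Proof.* Choose $k$ with $k(x)=1$. By Lemma 3.2(ii),
$$x_1W^{\pm1}(f\otimes g)=x_1W^{\pm1}(kf\otimes g)=f(x)\,x_1W^{\pm1}(k\otimes g).$$
So $x_1W^{\pm1}=\tau_x^{\pm}x_1$ for operators $\tau_x^\pm$. As $x_1$ is onto, they are unique and mutually inverse. Put $\tau_x=\tau_x^+$.

(i) The bound follows from $|f(x)|\,\|\tau_xg\|\le\|x\|\|W\|\|f\|\|g\|$ by taking the supremum over $\|f\|\le 1$. Since $x_1$ is a surjective algebra homomorphism, the other claims follow from Lemma 3.2(iii), Lemma 3.2(ii) and [CN.5].

(ii) Apply $x_1$ to [CN.2] and [CN.3].

(iii) Applying $y_1$ to the first equation of (ii) shows that $\tau_x$ and $\tau_y$ commute. Let $\sigma=\tau_x^{\pm1}$, so that $y\sigma\in G$. Applying $y_1$ to $W(\sigma\otimes1)=(\sigma\otimes\sigma)W$ gives $\tau_{y\sigma}=\sigma^{-1}\tau_y$. Also $\tau_\epsilon=1$ by [CN.4]. Hence the $\tau_x$ form an abelian group.

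Computing $x_1\epsilon_2W^{-1}(f\otimes g)$ in both orders gives $x=\epsilon\tau_x^{-1}$. So $x\mapsto\tau_x$ is injective, and we define $x+y$ by $\tau_{x+y}=\tau_x\tau_y$. Then $(\tau_xf)(y)=\epsilon(\tau_y^{-1}\tau_xf)=f(y-x)$.

For $F\in A\otimes A$, the map $x\mapsto x_iF$ lies in $C_0(G;A)$, being a uniform limit of such maps for finite tensors. Therefore $\tau_xg=x_1W(k\otimes g)/k(x)$ is continuous wherever $k(x)\neq0$. It follows that $f(y-x)=y(\tau_xf)$ is jointly continuous for every $f$, so subtraction is continuous.

(iv) The first formula follows from (iii). For the second, use $x=\epsilon\tau_{-x}$ and the first equation of (ii). ∎

### 4.2 Integrability

Fix a Haar measure $dx$ on $G$, and write $|E|$ for the measure of $E$. So far it is unrelated to $\lambda$. The first task is to show that it defines a bounded functional on $A$.

**Lemma 4.2.** *For all $f,h,k\in A$,*
$$\int_G|k(x)|\,dx\le K\|k\|,\qquad \int_G\|h\,\tau_xf\|\,dx\le K\|h\|\|f\| .$$

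*Proof.* We first show that for each $\delta>0$ there is a finite $N_\delta$ such that
$$|\{x:|k(x)|\ge\delta\}|\le N_\delta\quad\text{whenever }\|k\|\le1.\tag{3}$$

The symmetric form $\lambda(fg)$ is nonzero, so we may fix $g$ with $\lambda(g^2)=1$. Put $\phi(x)=\lambda(g\,\tau_xg)$. By Lemma 4.1(iv), $\phi$ vanishes at infinity, and by Lemma 4.1(i), $\lambda(\tau_xg\;\tau_yg)=\phi(x-y)$.

Let $\|k\|\le1$, and write $W(k\otimes g)=\sum\sigma_j\,a_j\otimes b_j$ with $a_j,b_j$ in the unit ball, $\sigma_j\ge0$ and $\sum\sigma_j\le K$. Applying $x_1$ gives $k(x)\tau_xg=\sum\sigma_ja_j(x)b_j$. For any points $y_1,\dots,y_{3n}$, the matrix
$$Z_{ii'}=k(y_i)\,\phi(y_i-y_{i'})\,k(y_{i'})$$
therefore factors as $Z=VSV^{\mathsf T}$, where
$$V_{ij}=\sigma_j^{1/2}a_j(y_i),\qquad S_{jj'}=(\sigma_j\sigma_{j'})^{1/2}\lambda(b_jb_{j'}).$$
The Hilbert–Schmidt norms satisfy $\|V\|_2\le K\sqrt n$ and $\|S\|_2\le K$. Singular values obey $s_n(T)\le\|T\|_2/\sqrt n$ and $s_{i+j-1}(TT')\le s_i(T)s_j(T')$. Hence the least singular value of $Z$ is at most $s_n(V)^2s_n(S)\le K/\sqrt n$.

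Choose $n$ with $K/\sqrt n<\delta^2/2$. Then choose a compact symmetric set $L\ni0$ outside which $|\phi|\le1/(6n)$. Suppose there were $3n$ points with $|k(y_i)|\ge\delta$ and with pairwise differences outside $L$. The matrix $(\phi(y_i-y_{i'}))$ would be within $1/2$ of the identity in operator norm. The least singular value of $Z$ would then be at least $\delta^2/2$, a contradiction. So fewer than $3n$ translates of $L$ cover $\{|k|\ge\delta\}$. This proves (3).

Now let $E\subseteq G$ be compact, and let $I=\sup_{\|k\|\le1}\int_E|k(x)|\,dx$, which is finite. For $f,f'$ in the unit ball, splitting $E$ according to whether $|f|<\delta$ gives $\int_E|ff'|\le\delta I+N_\delta$. By (2), $I\le K(\delta I+N_\delta)$. Taking $\delta=1/(2K)$ bounds $I$ independently of $E$, and the first inequality follows.

Consequently $\int\|x_2F\|\,dx\le K\|F\|$ for $F\in A\otimes A$. The second inequality is the case $F=W^{-1}(h\otimes f)$. ∎

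We thus have bounded functionals
$$m(f)=\int_Gf(x)\,dx,\qquad m^t(f)=\hat f(t)=\int_Gf(x)\,\overline{t(x)}\,dx\quad(t\in\widehat G).$$

**Lemma 4.3.** *Every $m^t$ is nonzero, and in particular $m\ne0$. For $t\in\widehat G$ and $h\in A$ there is $h'\in A$ with $\|h'\|\le K\|h\|$ and $h'(x)=t(x)h(x)$ for all $x$.*

*Proof.* Let $\Sigma=\{t:m^t\ne0\}$. It is open, and it is nonempty because the Fourier transform is injective on $L^1(G)$. By Lemma 4.1(iv),
$$\big(m^t_2W^{\mp1}(h\otimes f)\big)(x)=\hat f(t)\,t(x)^{\pm1}h(x).$$
For $t\in\Sigma$, choose a unit vector $f$ with $|\hat f(t)|\ge\|m^t\|/2$ and divide by $\hat f(t)$. This produces $h'$, with a bound independent of $t$, both for $t$ and for $\bar t$.

So multiplication by $t\in\Sigma$ permutes the image of $A$ in $C_0(G)$. It follows that $\Sigma$ is a subgroup, and being open it is closed. If $x$ annihilates $\Sigma$, then $\tau_xf$ and $f$ have the same Fourier transform for every $f$. Thus $f(-x)=f(0)$ for every $f$, and $x=0$. By Pontryagin duality, $\Sigma=\widehat G$. ∎

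### 4.3 Periodization

A **multiplier** is a bounded operator $T$ on $A$ with $T(fg)=(Tf)g$. Products span a dense subspace and $TT'(fg)=(Tf)(T'g)$, so the multipliers form a commutative unital Banach algebra $\mathcal M$. Each $x\in G$ extends to a character of $\mathcal M$ by $(Tf)(x)=T(x)f(x)$. Since $TM_f=M_{Tf}$, Lemma 3.2(ii) and (2) show that $W$ commutes with $T\otimes1$.

Call $T$ **invariant** if it commutes with all the $\tau_x$. By Lemma 4.2, every $f\in A$ has a **periodization** $Pf\in\mathcal M$:
$$(Pf)h:=\int_Gh\,\tau_xf\,dx=m_2W^{-1}(h\otimes f).$$
The map $P:A\to\mathcal M$ is bounded, each $Pf$ is invariant, and
$$P\tau_x=P,\qquad (Pf)(x)=m(f),\qquad P(Tf)=T\,Pf\ \text{ for invariant }T.\tag{4}$$

The integral defining $Pf$ need not converge in operator norm, so the next lemma requires an estimate.

**Lemma 4.4.** *If $r\in R$, then $Pr$ is quasinilpotent.*

*Proof.* Assume $\|r\|\le1$. Iterating Lemma 4.2 gives
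$$\int_{G^n}\|h\,\tau_{x_1}f_1\cdots\tau_{x_n}f_n\|\,dx_1\cdots dx_n\le K^n\|h\|\,\|f_1\|\cdots\|f_n\|.\tag{5}$$
Fix $\eta>0$ and a compact set $L$ with $\int_{G\setminus L}\|r\,\tau_vr\|\,dv\le\eta$. Put
$$\rho_q=\sup\{\|\tau_{v_1}r\cdots\tau_{v_q}r\|:v_1,\dots,v_q\in L\}.$$

We claim that $\rho_q^{1/q}\to0$. Given $\delta>0$, the compact set $\{\tau_vr:v\in L\}\subseteq R$ contains a finite $\delta$-net. Its members are commuting quasinilpotents, so there is $b\geq 1$ such that every monomial of degree $j$ in them has norm at most $b\delta^j$. Write each $\tau_{v_i}r$ as a member of the net plus an error, and expand the product. This gives $\rho_q\le b(2\delta)^q$, which proves the claim.

Now write
$$(Pr)^{4q}h=\int_{G^{4q}}h\prod_{i}\tau_{x_i}r\prod_{j}\tau_{y_j}r\;dx\,dy,\qquad i,j\in\mathbb Z/2q .$$
At a given point of $G^{4q}$, call $(i,j)$ *near* if $y_j-x_i\in L$, and *far* otherwise. If at least half of the pairs are near, then some $i$ belongs to $q$ near pairs. Otherwise, for some $a$, at least $q$ of the $2q$ pairs $(i,i+a)$ are far. So $G^{4q}$ is covered by at most $4q\cdot4^q$ regions, each of one of the following two kinds.

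*A specified set of $q$ pairs $(i,j)$, with the same $i$, are near.* Substitute $y_j=x_i+v_j$ for these $j$. Then $q+1$ factors merge into $\tau_{x_i}(r\prod_j\tau_{v_j}r)$. Apply (5) to the $3q$ variables other than the $v_j$. The integral of the norm over the region is at most $K^{3q}\|h\|\,|L|^q\rho_q$.

*A specified set of $q$ pairs $(i,i+a)$ are far.* Substitute $y_{i+a}=x_i+v_i$ for these $i$. Each pair merges into $\tau_{x_i}(r\,\tau_{v_i}r)$. Apply (5) to the other $3q$ variables, and then integrate each $v_i$ over $G\setminus L$. The integral of the norm over the region is at most $K^{3q}\|h\|\,\eta^q$.

Hence
$$\|(Pr)^{4q}\|\le4q\cdot 4^qK^{3q}\big(|L|^q\rho_q+\eta^q\big).$$
The spectral radius of $Pr$ is thus at most $(4K^3\eta)^{1/4}$, and $\eta$ was arbitrary. ∎

This yields an idempotent which separates off the infinitesimal neighbourhood of the classical points.

**Lemma 4.5.** *There is $f_0\in A$ such that $e=Pf_0$ is idempotent, $ef_0=f_0$ and $m(f_0)=1$. Moreover:*

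*(i) $Pf-m(f)e$ is quasinilpotent for every $f$, and $(1-e)A\subseteq R$;*

*(ii) $W$ commutes with $e\otimes e$;*

*(iii) $A_0=eA$ is a nonzero CNOT system under the restricted structure, and $C_g$ commutes with $e$ for $g\in A_0$.*

*Proof.* For any $f$, the element $(Pf)f-m(f)f$ lies in $R$ by (4). Its periodization is $(Pf)^2-m(f)Pf$. By Lemma 4.4, the spectrum of $Pf$ in $\mathcal M$ lies in $\{0,m(f)\}$.

Choose $f$ with $m(f)=1$. Let $\psi(z)$ equal $1/z$ near $1$ and $0$ near $0$. Then $T=\psi(Pf)$ is invariant, and $e=T\,Pf$ is an idempotent with $eT=T$ and $e(x)=1$ on $G$. Put $f_0=Tf$. The stated properties of $f_0$ follow from (4).

(i) For any $f$, the multiplier $Pf-m(f)e=P(f-m(f)f_0)$ has spectrum $\{0\}$ by the first paragraph. The inclusion holds because $e(x)=1$ on $G$.

(ii) Let $\mathcal M_2$ be the multiplier algebra of $A\otimes A$, which is again commutative. Define $P_2:A\otimes A\to\mathcal M_2$ by $P_2(f\otimes g)=Pf\otimes Pg$, so that
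$$(P_2F)H=\iint H\cdot(\tau_x\otimes\tau_y)F\,dx\,dy .$$
The map $W$ is an algebra automorphism, and $W(\tau_x\otimes\tau_y)=(\tau_x\otimes\tau_{x+y})W$. Hence $W(P_2F)W^{-1}=P_2(WF)$.

Let $\chi$ be a character of $\mathcal M_2$. By (i), $\chi(P_2F)=(m\otimes m)(F)\,\chi(e\otimes e)$ for elementary tensors $F$, and therefore for all $F$. Lemma 4.1(iv) gives $(m\otimes m)W(f_0\otimes f_0)=1$. So the idempotents $W(e\otimes e)W^{-1}=P_2(W(f_0\otimes f_0))$ and $e\otimes e$ agree under every character. Their difference $d$ is quasinilpotent and satisfies $d^3=d$. Thus $d=0$.

(iii) By (ii), $W^{\pm1}$ preserve $A_0\otimes A_0$, which is the range of $e\otimes e$. For $g\in A_0$ and $h\in A$,
$$(1\otimes e)W(g\otimes h)=(e\otimes e)W(g\otimes h)=W(g\otimes eh),$$
so $e(g*h)=g*(eh)$. It follows that $\epsilon(g*h)=\epsilon(g*eh)$, and clearly $\lambda(gh)=\lambda(g\cdot eh)$. Both pairings therefore remain nondegenerate on $A_0$. Finally, $f_0$ is a nonzero element of $A_0$. ∎

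### 4.4 Traces

We now show that the infinitesimal directions are absent and that $e=1$. The following lemma will determine the eigenvalues in a trace formula.

**Lemma 4.6.** *Let $\gamma$ be a nonzero character of $A_0$ for convolution such that $\gamma\tau_x=\gamma$ for all $x\in G$. Then $\gamma=\lambda$ on $A_0$.*

*Proof.* The functional $\gamma$ is a classical point of the dual of $A_0$. Lemma 4.1, applied to that system, gives an operator $\theta$ on $A_0$ with
$$\gamma_2W^{-1}=\theta\gamma_2,\qquad\sup_{n\in\mathbb Z}\|\theta^n\|<\infty .$$
By Lemma 3.2(ii), $\theta$ is a multiplier of $A_0$. By [CN.4], $\epsilon\theta=\epsilon$. Applying $\gamma_2$ to $W^{-1}(\tau_x\otimes\tau_x)=(\tau_x\otimes1)W^{-1}$ gives $\theta\tau_x=\tau_x\theta$.

So $T=\theta e$ is an invariant multiplier of $A$ with $T(0)=1$. By (4), $T=P(Tf_0)$ and $m(Tf_0)=1$. By Lemma 4.5(i), $T-e$ is quasinilpotent, so $\theta$ has spectrum $\{1\}$. Gelfand's theorem gives $\theta=1$, that is, $\gamma_2W=\gamma_2$. Applying $\lambda_1$ yields $\gamma(h*g)=\lambda(h)\gamma(g)$, and so $\gamma=\lambda$. ∎

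**Proposition 4.7.** *The radical $R$ is zero, and $\lambda=c\,m$ for some $c\neq0$.*

*Proof.* Let $X$ be the quotient of $A$ by the closed span of the elements $\tau_xh-h$. Convolution operators and invariant multipliers induce operators on $X$, and $P$ and $\lambda$ factor through $X$. Since $f\,\tau_xh=\tau_x(h\,\tau_{-x}f)$,
$$[(Ph)f]=[(Pf)h]\quad\text{in }X.\tag{6}$$

*A trace formula.* Write $W(f\otimes g)=\sum a_i\otimes b_i$ with $\sum\|a_i\|\|b_i\|<\infty$, and define $\varphi_i\in X^*$ by $\varphi_i[h]=\lambda((Ph)a_i)$. Since $W$ commutes with $Ph\otimes1$, equation (6) gives
$$\sum_i\varphi_i[h]\,[b_i]=[((Ph)f)*g]=C_g(Pf)[h].$$
So Lemma 2.1 applies to the operator $U=C_g\,Pf$ on $X$.

Suppose that $C_g$ and $Pf$ commute on $X$. Then $\varphi_i(U[b_i])=\lambda\big((Pf)\,P(g*b_i)\,a_i\big)$, while
$$\sum_iP(g*b_i)\,a_i=m_2W^{-1}(1\otimes C_g)W(f\otimes g)=m(g*g)\,f .$$
The nonzero eigenvalues of $U$ therefore satisfy
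$$\sum z^2=m(g*g)\,\lambda((Pf)f).\tag{7}$$

*The summand $A_0$.* Take $f=f_0$ and $g\in A_0$. By Lemma 4.5(iii), formula (7) applies to the compact operator $U_g=C_ge$, and $U_gU_{g'}=U_{g*g'}$.

Let $z\ne0$ be an eigenvalue of $U_g$. Its eigenspace is finite-dimensional, so it contains a joint eigenvector of the commuting operators $U_{g'}$. The eigenvalues on this vector form a convolution character $\gamma$ of $A_0$ with $\gamma(g)=z$. Since $C_{\tau_xg'}=\tau_xC_{g'}$ and $\tau_x$ acts trivially on $X$, we have $\gamma\tau_x=\gamma$. Lemma 4.6 gives $z=\lambda(g)$.

Conversely, a nonzero $\lambda(g)$ is an eigenvalue of the compact operator $U_g$, because the nonzero functional $\lambda e$ on $X$ satisfies $(\lambda e)U_g=\lambda(g)\,\lambda e$. So whenever $\lambda(g)\ne0$, formula (7) reads
$$n(g)\,\lambda(g)^2=m(g*g)\,\lambda(f_0)$$
with $n(g)$ a positive integer. In particular $\lambda(f_0)\neq0$. This is the step which fails for $k[x]/(x^p)$, where the multiplicity is $p$.

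The equation also shows that $n$ is continuous on $\{g\in A_0:\lambda(g)\ne0\}$, which is connected and dense in $A_0$. So $n$ is constant, and $\lambda(g*g)=c\,m(g*g)$ on $A_0$, where $c=\lambda(f_0)/n\neq 0$. By polarization and by (2) for $A_0$, we get $\lambda=c\,m$ on $A_0$.

*The summand $(1-e)A$.* Choose $g\in A_0$ with $\lambda(g)=1$. For $h\in A$ we have $W(g\otimes h)\in A_0\otimes A$, so
$$g*h=c\,m_1W(g\otimes h)=c\int_Gg(x)\,\tau_xh\,dx .$$
Thus $C_g$ is the identity on $X$, and (7) applies to every $f$, with $m(g*g)=1/c$.

For $f\in(1-e)A\subseteq R$, the operator $Pf$ is quasinilpotent on $A$, hence on $X$. So $\lambda((Pf)f)=0$. The form $\lambda((Pf)h)$ is symmetric by (6), and therefore vanishes for all $f,h\in(1-e)A$.

As $m\neq0$, the map $m_2W^{-1}$ is onto, so the elements $(Pf)h$ with $f,h\in A$ span a dense subspace of $A$. Moreover,
$$(1-e)(Pf)h=P((1-e)f)\,(1-e)h .$$
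Hence $\lambda$ vanishes on the ideal $(1-e)A$, which is zero by nondegeneracy.

So $A=A_0$ and $\lambda=c\,m$. If $r\in R$, then $\lambda(rh)=c\,m(rh)=0$ for all $h$, and $r=0$. ∎

### 4.5 The classification theorem

Now that $A$ consists of functions, it remains to identify which functions these are.

**Theorem 4.8.** *Every nonzero CNOT system in $\mathsf{Ban}$ is isomorphic, by its Gelfand transform, to $\mathsf S(G,\nu)$, where $G$ is its group of classical points and $\nu$ is a nonzero complex multiple of Haar measure. The isomorphisms $\mathsf S(G,\nu)\to\mathsf S(G',\nu')$ are exactly the maps $f\mapsto f\circ\alpha$, where $\alpha:G'\to G$ is an isomorphism of topological groups carrying $\nu'$ to $\nu$.*

*Proof.* By Lemma 4.2 and Proposition 4.7, $A$ embeds continuously in $C_0(G)\cap L^1(G)$, and hence in $L^2(G)$. Its convolution is $c$ times the usual one. Plancherel's theorem gives $\|\widehat{f*g}\|_1\le K\|f\|\|g\|$, so $\|\hat k\|_1\le K\|k\|$ for all $k$, by (2). Lemma 4.2 now gives
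$$\int_G\big\|\widehat{f\,\tau_xg}\big\|_1\,dx\le K\int_G\|f\,\tau_xg\|\,dx<\infty .$$
Thus $A\subseteq S_0(G)$.

Fix a nonzero $g\in A$. By Lemmas 4.1 and 4.3, the functions $t\,\tau_xg$ form a bounded subset of $A$. So every series in [S.2] converges in $A$, and $A=S_0(G)$. The two norms are equivalent by the closed graph theorem.

By [S.3], elements of $A\otimes A$ are determined by their values on $G\times G$, so Lemma 4.1(iv) identifies $W$. Also $\epsilon$ is evaluation at $0$, and $\lambda$ is integration against $\nu=c\,dx$.

An isomorphism of systems preserves products. By [S.5] it is composition with a homeomorphism $\alpha$. It preserves $W$ exactly when $\alpha(y-x)=\alpha(y)-\alpha(x)$, and it preserves $\lambda$ exactly when $\alpha$ carries $\nu'$ to $\nu$. Conversely, each such $\alpha$ gives an isomorphism by [S.3]. ∎

The axioms are unchanged when $\lambda$ is multiplied by a nonzero scalar. We may therefore normalize its phase so that $\nu$ is positive, and we do so from now on. The dagger structure which CQM usually assumes is then determined.

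**Corollary 4.9.** *A nonzero CNOT system $A$ in $\mathsf{Ban}$ has a unique involution with $\bar f(x)=\overline{f(x)}$ at all classical points. The form $\lambda(\bar fg)$ is an inner product, giving a rigged Hilbert space $A\to L^2(G)\to A^\dagger$, and $W$ extends to a unitary on $L^2(G\times G)$. The product has a unit exactly when $G$ is compact, and the convolution has a unit exactly when $G$ is discrete.*

*Proof.* The space $S_0(G)$ is closed under conjugation and dense in $L^2(G)$, and the shear preserves Haar measure. The constant function $1$ lies in $S_0(G)$ exactly when $G$ is compact. The statement for convolution follows by the Fourier transform. ∎

## 5 Measurement

In [CS21] a measurement begins with a compaction, which is a retraction onto an object of the unitary core. We determine the compactions onto finite-dimensional systems which respect complementarity.

**Definition 5.1.** A **compaction** of a CNOT system $A$ in $\mathsf{Ban}$ is a retraction $r:A\to D$ onto a nonzero finite-dimensional CNOT system such that $(r\otimes r)W=W(r\otimes r)$.

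The key lemma is an analogue of the Kawada–Itô theorem on idempotent probability measures [KI40].

**Lemma 5.2.** *Let $E$ be an LCA group. A nonzero $\kappa\in S_0(E)^*$ satisfies $(\kappa\otimes\kappa)W=\kappa\otimes\kappa$ if and only if it is a multiple of the Haar integral of a closed subgroup of $E$.*

*Proof.* Such integrals are bounded by [S.4] and are invariant under the shear. Conversely, suppose $\kappa$ satisfies the equation, and let $J$ be the closed span of the functions
$$\kappa_2W(f\otimes g)-\kappa(g)f\;:\;x\mapsto f(x)\big(\kappa(\tau_xg)-\kappa(g)\big).$$
This is an ideal annihilated by $\kappa$. Its zero set is the closed subgroup $L=\{x:\kappa\tau_x=\kappa\}$. By [S.5] and [S.4], $\kappa$ factors through a bounded translation-invariant functional $\kappa'$ on $S_0(L)$. Then
$$\kappa'(g)\int_Lf=\kappa'(f*g)=\kappa'(f)\int_Lg,$$
so $\kappa'$ is a multiple of the Haar integral. ∎

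**Theorem 5.3.** *Let $A$ and $D$ be nonzero CNOT systems in $\mathsf{Ban}$ with groups $G$ and $H$, where $H$ is finite. The compactions $A\to D$ are exactly the maps*
$$(rf)(a)=c\int_{\pi^{-1}(a)}f(u)\,du ,$$
*where $U\subseteq G$ is a closed subgroup with Haar measure $du$, the map $\pi:U\to H$ is a continuous surjective homomorphism, and $c\ne0$.*

*Proof.* By Theorem 4.8 and [S.3], a bounded map $r:A\to D$ corresponds to the functional $\kappa(f\otimes g)=\sum_a(rf)(a)g(a)$ on $S_0(G\times H)$. The gate of $D$ is a permutation of $H\times H$. Hence $r$ intertwines the gates exactly when $(\kappa\otimes\kappa)W=\kappa\otimes\kappa$. For $r\neq0$, Lemma 5.2 says that this happens exactly when $\kappa$ is a nonzero multiple of the Haar integral of a closed subgroup $L\subseteq G\times H$.

Each $rf$ is then invariant under $L\cap(0\times H)$ and supported on the projection of $L$ to $H$. So if $r$ is onto, $L$ is the graph of a surjective homomorphism $\pi:U\to H$. The projection $G\times H\to G$ is a closed map, so $U$ is closed and $\pi$ is continuous.

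Conversely, for such a graph the fibres of $\pi$ are disjoint nonempty open subsets of $U$. So $r$ is onto by [S.4], and it has a section because $D$ is finite-dimensional. ∎

For $G=\mathbb R$ and $H\neq0$, the only possibilities are $U=\alpha\mathbb Z$ with $\alpha>0$, and $H\cong\mathbb Z/d$. Up to relabelling $H$,
$$(rf)(a)=c\sum_{k\in\mathbb Z}f\big(\alpha(a+kd)\big).$$
These functionals are the codewords of Gottesman, Kitaev and Preskill [GKP01]. Their codes are thus the only nontrivial compactions of position and momentum on the line.

## 6 Exponential modalities

Position and momentum on $\mathbb R^n$ can be singled out without mentioning the group.

**Definition 6.1.** A nonzero CNOT system is **continuous** if neither of its multiplications has an idempotent multiplier other than $0$ and $1$.

**Lemma 6.2.** *A nonzero CNOT system in $\mathsf{Ban}$ is continuous if and only if its group is $\mathbb R^n$ for some finite $n\ge 0$.*

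*Proof.* An idempotent multiplier for the product is a continuous $\{0,1\}$-valued function, so it is trivial when $G$ is connected. If $G$ is disconnected, it has a proper open subgroup. The indicator of this subgroup is the average of the characters in its compact annihilator, and so is a nontrivial idempotent multiplier by [S.1].

By duality, the system is continuous exactly when $G$ and $\widehat G$ are both connected. A connected LCA group is $\mathbb R^n\times Q$ with $Q$ compact [Rud62, §2.4]. Its dual is connected only when the discrete group $\widehat Q$ is trivial. ∎

In complex finiteness matrices [Ehr05], the model used in [CS21], the free exponential $?\mathbb C^n$ is the polynomial algebra $\mathbb C[z_1,\dots,z_n]$. Its dagger $!\mathbb C^n$ is the space of formal power series. **Fock space** is the completion of $?\mathbb C^n$ in which the monomials $z^\beta/\sqrt{\beta!}$ are orthonormal. The **quadratures** are
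$$q_j=\frac{\partial_j+z_j}{\sqrt2},\qquad p_j=\frac{\partial_j-z_j}{i\sqrt2},\qquad\text{where }\partial_j=\partial/\partial z_j .$$

**Theorem 6.3.** *Let $A$ be a continuous CNOT system in $\mathsf{Ban}$. For a unique $n$ there is an injection $?\mathbb C^n\to A$ with dense range which identifies Fock space with the Hilbert completion of $A$, and under which the classical points of $A$ and of its dual act by the groups $e^{-ix\cdot p}$ and $e^{it\cdot q}$, for $x,t\in\mathbb R^n$. Thus there are injections*
$$?\mathbb C^n\longrightarrow A\longrightarrow \mathrm{Fock}(\mathbb C^n)\longrightarrow A^\dagger\longrightarrow\;!\mathbb C^n .$$
*Every nonzero finite-dimensional CNOT system $D$ is a compaction of a continuous one, and the composite $?\mathbb C^n\to A\to D$ is onto.*

*Proof.* By Theorem 4.8 and Lemma 6.2, $A=S_0(\mathbb R^n)$ for a unique $n$. Send $z^\beta/\sqrt{\beta!}$ to the normalized Hermite function of index $\beta$. This extends to Bargmann's unitary from Fock space to $L^2(\mathbb R^n)$, which takes $q_j$ to multiplication by $x_j$ and $p_j$ to $-i\,\partial/\partial x_j$ [Bar61]. These operators generate the multiplications by characters and the translations.

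The Hermite functions span a dense subspace of the Schwartz space, which is continuously and densely embedded in $S_0(\mathbb R^n)$ [Fei81]. This gives the first two injections. The last two are their adjoints.

The group of $D$ is finite abelian, hence a quotient of $\mathbb Z^n\subseteq\mathbb R^n$ for some $n$. Theorem 5.3 supplies the compaction. The composite has dense range in a finite-dimensional space, so it is onto. ∎

## 7 Conclusion

Once strong complementarity is expressed through the CNOT gate, its models in Banach spaces are precisely the locally compact abelian groups. The exchange of the two observables is Pontryagin duality, and the inner product is recovered from the equations. Cockett and Srinivasan derived complementarity from the exponential modalities. The classification supplies a converse: a continuous complementary pair in this setting must be the pair of quadratures of a bosonic Fock space.

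The theorem concerns strong complementarity, and says nothing about pairs which are only mutually unbiased. It also depends on the Banach setting. In Fréchet spaces the Schwartz space is a second solution over $\mathbb R$, so the group no longer determines the space. Whether every CNOT system in Fréchet spaces has enough classical points is not settled here.
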